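# The Benjamini–Hochberg procedure under Gaussian dependence: a short proof by geometric means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang and Guo bounded the false discovery rate of the Benjamini–Hochberg procedure, uniformly in the number of hypotheses, for Gaussian statistics with slowly decaying correlations. Wei then removed the decay assumption by proving a Gaussian maximal inequality. We give a shorter proof, which needs neither a Hermite expansion nor a maximal inequality. We take a largest set of null p-values with small geometric mean and pick one of its members at random. The classical lemma behind FDR control under positive dependence applies to this member, and the bound follows by taking the expectation of a logarithm. We recover the Shang–Guo theorem with all its constants.

## 1. Introduction

Let $T\sim N(\mu,\Sigma)$ in $\mathbb R^m$, where $\Sigma$ is a correlation matrix, possibly singular. The true nulls are $\mathcal H_0=\{i:\mu_i=0\}$, and $\pi_0=|\mathcal H_0|/m$. The p-values are
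$$P_i=2\Phi(-|T_i|)\quad\text{(two-sided; put }\kappa=1)\qquad\text{or}\qquad P_i=\Phi(-T_i)\quad\text{(one-sided; put }\kappa=2).$$
At level $\alpha$, the Benjamini–Hochberg (BH) procedure [2] computes $R=\max\{k:P_{(k)}\le \alpha k/m\}$, with $\max\emptyset=0$. It rejects every $i$ with $P_i\le\alpha R/m$. If $V$ true nulls are rejected, then $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=\mathbb E\,\mathrm{FDP}$.

### The theorem of Shang and Guo

Fix $\epsilon,C>0$ and put $\rho(l)=\min\{1,C\log^{-(1+\epsilon)}(l+e)\}$. Fix a positive integer $k^*$, even in the two-sided case. For $\alpha\le1/2$ define
$$\Psi(K,E)=2\pi_0+\int_{2\pi_0}^{1/\alpha}\min\Big\{1,\ \frac{6\pi_0\sqrt K}{t-2\pi_0}+\frac{4\pi_0E}{(t-2\pi_0)^2}\Big\}\,dt .$$
Put $F_1=\pi_0$, and for $m\ge2$ put
$$F_m=\inf_{0<\theta<1}\Psi\Big(\frac{K_\rho}{(1-\theta)^2},\ \frac{\Lambda_m}{\theta^2}+\frac{E_m}{(1-\theta)^2}\Big).$$
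Here $K_\rho\ge1$ and $\Lambda_m,E_m\ge0$ are explicit numbers. Their formulas, and those of the constants $A,B$ below, are recalled in the Appendix.

**Theorem SG** (Shang and Guo [10, Theorem 1]). *Let $0<\alpha\le1/2$.*

*(i) If $|\Sigma_{ij}|\le\rho(|i-j|)$ for all $i\ne j$, then for every $\mu$,*
$$\mathrm{FDR}\le\alpha\min\{\pi_0H_m,\ F_m\},\qquad H_m=\sum_{k=1}^m\frac1k .$$

*(ii) If $\epsilon k^*\ge1$, then $\sup_{m\ge2}F_m\le A+B\log^{\max\{1,k^*/2\}}(1/\alpha)$.*

### Previous results

The term $\alpha\pi_0H_m$ is the bound of Benjamini and Yekutieli [3]. Dobriban [6] showed that the FDR can exceed $\alpha$ for two-sided Gaussian tests. Lei [7] showed that, for unrestricted $\Sigma$, it can be of order $\alpha\sqrt{\log(1/\alpha)}$.

Shang and Guo's proof uses dyadic thresholds, a truncated Hermite expansion, and covariance estimates in three ranges of correlation. The best general upper bound and the simplest earlier proof that I know are due to Wei [13, Theorem 3.1], who obtained the following.

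**Theorem 1.** *For every correlation matrix $\Sigma$, every $\mu$, every $\alpha\in(0,1)$ and every $t>0$,*
$$\mathbb P(\mathrm{FDP}\ge\alpha t)\le\frac{\kappa e\pi_0}{t}.$$
*Consequently*
$$\mathrm{FDR}\le\alpha\int_0^{1/\alpha}\min\Big\{1,\frac{\kappa e\pi_0}{t}\Big\}\,dt.\tag{1}$$

When $u=\kappa e\pi_0\alpha$ lies in $(0,1]$, the right side of (1) equals $u(1+\log(1/u))$.

### What is new

The contribution is the proof of Theorem 1 in Section 3. The bound itself is Wei's. Section 5 says which ideas I keep from Wei's proof and which steps disappear.

Theorem SG(i) follows from (1) because $2e<6$ (Section 4). Inequality (1) also gives the rate $\alpha\log(1/\alpha)$ directly, so part (ii) is no longer needed to bound the FDR. That part is a deterministic estimate of the formula $F_m$. It is verified in the Appendix, so that every assertion of Theorem SG is proved here.

## 2. Two classical tools

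**Anderson's inequality** [1]. *Let $Y$ be a centered Gaussian vector in $\mathbb R^n$, let $v\in\mathbb R^n$, and let $\mathcal K=-\mathcal K$ be a convex Borel set. Then $\mathbb P(Y+xv\in\mathcal K)$ is a nonincreasing function of $|x|$.*

Singular covariance is allowed. Indeed, this function of $x$ is even, and it is log-concave by Prékopa's theorem that marginals of log-concave functions are log-concave [9].

The second tool is the standard lemma behind FDR control under independence or positive dependence; see [3] and Blanchard and Roquain [5, Lemma 3.2]. We use the convention $0/0=0$.

**Lemma 2.** *Let $U$ be uniform on $(0,1)$ and let $N$ take values in $\{0,\dots,n\}$. Suppose that $\mathbb P(N\le k\mid U=u)$ is nondecreasing in $u$ for every $k$. Then*
$$\mathbb E\,\frac{\mathbf 1\{U\le yN\}}{N}\le y\qquad\text{for all }y>0.$$

*Proof.* Suppose first that $N=g(U)$ with $g$ nonincreasing. The set $\{u:u\le yg(u)\}$, if nonempty, is an interval with endpoints $0$ and $s$. For $u<u'<s$ we have $yg(u)\ge yg(u')\ge u'$, so $g\ge s/y$ on $(0,s)$. The expectation is therefore $\int_0^s du/g(u)\le y$.

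In general, the conditional quantile $g_w(u)=\min\{k:\mathbb P(N\le k\mid U=u)\ge w\}$ is nonincreasing in $u$. The pair $(U,N)$ has the law of $(U,g_W(U))$, where $W$ is uniform and independent of $U$. Condition on $W$ and apply the first case. ∎

## 3. The proof

Write $p(x)=2\Phi(-|x|)=2\min\{\Phi(x),\Phi(-x)\}$. This function is even, and it is log-concave because $\Phi$ is.

**Proposition 3.** *Let $X=(X_1,\dots,X_n)$ be a centered Gaussian vector with unit variances, let $U_i=p(X_i)$, and let $c>0$. Call a nonempty set $S\subseteq\{1,\dots,n\}$ significant if*
$$\Big(\prod_{i\in S}U_i\Big)^{1/|S|}\le c\,|S| .$$
*Then the probability $\beta$ that a significant set exists is at most $enc$.*

*Proof.* Assume $\beta>0$. Let $N$ be the largest size of a significant set, with $N=0$ if there is none.

*Step 1: Lemma 2 applies to each pair $(U_i,N)$.* The event $N\le k$ says that $X$ lies in
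$$\mathcal K=\bigcap_{|S|>k}\Big\{x\in\mathbb R^n:\ \frac1{|S|}\sum_{j\in S}\log p(x_j)>\log(c|S|)\Big\}.$$
This set is symmetric and convex, since $\log p$ is even and concave. Write $X=Y+X_iv$, where $v=\mathbb E[X_iX]$ and $Y$ is a centered Gaussian vector independent of $X_i$. By Anderson's inequality,
$$\mathbb P(N\le k\mid X_i=x)=\mathbb P(Y+xv\in\mathcal K)$$
is a nonincreasing function of $|x|$. It is thus a nondecreasing function of $p(x)$.

*Step 2: pick a random member.* On the event $N\ge1$, take the lexicographically first significant set of size $N$. Draw $I$ uniformly from it and put $Z=U_I/N$. By Lemma 2,
$$\mathbb P(Z\le y\mid N\ge1)\le\frac1\beta\sum_{i=1}^n\mathbb E\,\frac{\mathbf 1\{U_i\le yN\}}{N}\le\frac{ny}{\beta}\qquad(y>0).$$
So, given $N\ge1$, the variable $Z$ is stochastically at least as large as a uniform variable on $(0,\beta/n)$. The logarithm of that uniform variable has mean $\log(\beta/n)-1$. On the other hand, significance of the chosen set says exactly that $\mathbb E[\log Z\mid X]\le\log c$. Hence
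$$\log(\beta/n)-1\ \le\ \mathbb E[\log Z\mid N\ge1]\ \le\ \log c ,$$
which gives $\beta\le enc$. ∎

**Proof of Theorem 1.** We may assume $n=|\mathcal H_0|\ge1$. Take $X=(T_i)_{i\in\mathcal H_0}$, and note that $U_i=p(T_i)\le\kappa P_i$. If $\mathrm{FDP}\ge\alpha t$, then $V\ge1$ and $\alpha R\le V/t$. Each of the $V$ rejected true nulls then satisfies
$$U_i\le\frac{\kappa\alpha R}{m}\le\frac{\kappa}{mt}\,V .$$
These nulls form a significant set for $c=\kappa/(mt)$. By Proposition 3, this has probability at most $enc=\kappa e\pi_0/t$. Finally, $\mathrm{FDR}=\alpha\int_0^{1/\alpha}\mathbb P(\mathrm{FDP}\ge\alpha t)\,dt$, which gives (1). ∎

## 4. Proof of Theorem SG(i)

For any $K\ge1$ and $E\ge0$, the definition of $\Psi$ gives
$$\Psi(K,E)\ge\int_0^{1/\alpha}\min\{1,6\pi_0/t\}\,dt .$$
Since $\kappa e\le2e<6$, inequality (1) yields $\mathrm{FDR}\le\alpha\Psi(K,E)$. Hence $\mathrm{FDR}\le\alpha F_m$ for $m\ge2$.

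For the Benjamini–Yekutieli term, note that a rejected true null has $P_i\le\alpha$ and $R\ge\lceil mP_i/\alpha\rceil$. So each true null contributes at most $\mathbf 1\{P_i\le\alpha\}/\lceil mP_i/\alpha\rceil$ to the FDP. This variable has mean $\alpha H_m/m$. Summing over $\mathcal H_0$ gives $\mathrm{FDR}\le\alpha\pi_0H_m$. This also covers $m=1$, where $F_1=\pi_0H_1$. ∎

## 5. Comparison with Wei's proof

Wei [13, Section 2] proceeds in four steps.

1. Introduce the soft-threshold process $M(s)=(ns)^{-1}\sum_i\log_+(s/U_i)$, where $\log_+=\max\{\log,0\}$.
2. Show that the Gaussian measures tilted by $M(s)$ are ordered in $s$ on symmetric convex sets.
3. Stop the process at its first crossing and sum its increments to obtain a maximal inequality.
4. Convert a crossing of the BH boundary at $s$ into a crossing of $M$ at $es$.

I keep Wei's observation that log-concavity of $p$ produces symmetric convex events, whose conditional probabilities given one coordinate are monotone. Like Wei, I pass from the true nulls to the FDP by Su's linking argument [11]. The geometric input is the same in both proofs, and Proposition 3 can also be deduced from Wei's maximal inequality.

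The process, the tilted measures, the maximal inequality and the change of threshold all disappear. Replacing the largest p-value of a set by the geometric mean gives a single integer $N$ that already satisfies the hypothesis of the classical Lemma 2. That lemma is the only place where the randomness of the threshold is handled.

The constant $e$ then comes from $\int_0^1\log u\,du=-1$. It is the same constant that makes $e$ times the geometric mean of a *fixed* family of p-values a valid p-value; see Vovk and Wang [12].

## Appendix. The deterministic estimate SG(ii)

Nothing above depends on the estimates in this appendix. The calculation is a condensed version of the one in [10].

### Definitions from [10]

Let $m\ge2$. Let $\mathcal S$ be the set of positive integers in the one-sided case, and of positive even integers in the two-sided case. Put $J=\lceil\log_2m\rceil$. For $0\le j<J$, let $z_j\ge0$ be the value of the statistic whose p-value is $2^{-j}\alpha$.

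Let $\phi=\Phi'$, $\lambda(z)=\phi(z)/\Phi(-z)$, $r_z=\min\{1/2,z^{-2}\}$ and $G_k=\sum_{l=1}^{m-1}\rho(l)^k$. Let $\Gamma(r,z)$ be the covariance of $\mathbf 1\{\xi>z\}$ and $\mathbf 1\{\xi'>z\}$ for a standard normal pair $(\xi,\xi')$ with correlation $r$. Put $\tau(r,z)=2$ for $r>1/2$, and $\tau(r,z)=2\min\{1,\Gamma(r,z)/\Phi(-z)\}$ for $0\le r\le1/2$. With $He_k$ the probabilists' Hermite polynomials, define
$$b_k=\sup_{0\le z\le z_{J-1}}\frac{\lambda(z)|He_{k-1}(z)|}{k!},\qquad \mathsf A(z)=\sum_{k\in\mathcal S,\,k\ge k^*}\frac{He_{k-1}(z)^2}{k!}\,r_z^{k-k^*},$$
$$K_\rho=1+\sup_{z\ge0}\sum_{l\ge1:\,\rho(l)>r_z}\tau(\rho(l),z),\qquad E_m=\frac{2G_{k^*}}m\sum_{j=0}^{J-1}\lambda(z_j)^2\mathsf A(z_j),$$
$$\Lambda_m=\Big(\sum_{k\in\mathcal S,\,k<k^*}b_k\sqrt{k!\,(1+2G_k)/m}\Big)^2 .$$

Put $\gamma=1+1/k^*$, $\sigma=\max\{1,k^*/2\}$ and $\nu=\#\{k\in\mathcal S:k<k^*\}$. Put $a_*=2/\sqrt3$ in the two-sided case with $k^*=2$, and $a_*=2(e-1)/\sqrt3$ otherwise. Define
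$$\bar K=1+2\big(e^{(2C)^{1/\gamma}}-e\big)_++\frac2{\sqrt{6\pi}}\sup_{z>\sqrt2}(1+z)e^{-z^2/6}\big(e^{(Cz^2)^{1/\gamma}}-e\big)_+,$$
$$\bar E=a_*C^{k^*}\Big(\frac4{\log2}\Big)^{k^*+1}\Big[\Big(\frac{2k^*+2}e\Big)^{k^*+1}+2^{k^*+1}\Big],$$
$$\bar\Lambda=\frac\nu2\sum_{k\in\mathcal S,\,k<k^*}\frac1{k!}\Big(\frac{8k+8}{\log2}\Big)^k\Big[\Big(\frac ke\Big)^k+2C^k\Big(\Big(\frac{2k}e\Big)^k+\frac{2^{k\gamma}}{\log2}\Big)\Big].$$
The constant $\bar K$ is finite because $\gamma>1$. With $a=12\pi_0\sqrt{\bar K}$ and $b=2^{\sigma+2}\sqrt{\pi_0(\bar\Lambda+\bar E)}$, the constants in (ii) are
$$A=2\pi_0+a\big(2+\log_+(1/a)\big)+b,\qquad B=a+b.$$
For $\pi_0=0$ one sets $A=B=0$, and $F_m=0$. So assume $\pi_0>0$.

### Standard formulas

For $z\ge0$ we have $2\Phi(-z)\le e^{-z^2/2}$, and Birnbaum's inequality [4] gives
$$\lambda(z)\le\tfrac12\big(z+\sqrt{z^2+4}\big)\le\min\big\{1+z,\sqrt{z^2+2}\big\}.$$
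For $0\le r<1$, the tetrachoric series and Plackett's formula [8] state that
$$\frac{\Gamma(r,z)}{\phi(z)^2}=\sum_{k\ge1}\frac{He_{k-1}(z)^2}{k!}r^k=\int_0^r\frac{e^{z^2s/(1+s)}}{\sqrt{1-s^2}}\,ds.\tag{2}$$
Finally, $He_k(z)=\mathbb E(z+\mathrm i\xi)^k$ and $\mathbb E\xi^{2j}=1\cdot3\cdots(2j-1)\le j^j$. Therefore
$$He_k(z)^2\le\mathbb E(z^2+\xi^2)^k\le(z^2+k)^k.\tag{3}$$

### Proof of (ii)

Since $\epsilon k^*\ge1$, we have $\rho(l)\le C\log^{-\gamma}(l+e)$. Put $x=\log m$ and $\ell=\log(1/\alpha)$. Both are at least $\log 2$, so
$$J\le\frac{2x}{\log2},\qquad z_j^2+2\le2(1+\ell+x)\le D:=\frac{3(1+\ell)x}{\log2}.$$
Splitting the lags at $\sqrt m$ gives $G_k/m\le C^k\big(e^{-x/2}+(2/x)^{k\gamma}\big)$. We also use $x^je^{-x/s}\le(js/e)^j$ for $j,s>0$.

*The bound on $K_\rho$.* For $r\le1/2$, formula (2) gives $\Gamma(r,z)\le\phi(z)^2e^{z^2/3}/\sqrt3$. Hence $\tau(r,z)\le2(1+z)e^{-z^2/6}/\sqrt{6\pi}$. At most $(e^{(C/s)^{1/\gamma}}-e)_+$ lags have $\rho(l)>s$. Taking $s=1/2$, and $s=z^{-2}$ when $z>\sqrt2$, gives $K_\rho\le\bar K$.

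*The bound on $E_m$.* By (2) and $z^2\le1/r_z\le z^2+2$,
$$\mathsf A(z)\le r_z^{-k^*}\frac2{\sqrt3}\int_0^{r_z}e^{s/r_z}\,ds\le2(z^2+2)^{k^*-1}.$$
In every case $2(3/4)^{k^*}\le a_*$. Using $k^*\gamma=k^*+1$, we obtain
$$E_m\le4JD^{k^*}G_{k^*}/m\le\bar E\,(1+\ell)^{k^*}.$$

*The bound on $\Lambda_m$.* By (3), $k!\,b_k^2\le(kD)^k/k!$. For $1\le k<k^*$ we have $(3k)^k\le\frac12(8k+8)^k$ and $x^{k-k\gamma}\le1/\log2$. The Cauchy–Schwarz inequality now gives
$$\Lambda_m\le\nu\sum_{k\in\mathcal S,\,k<k^*}\frac{(kD)^k}{k!}\cdot\frac{1+2G_k}m\le\bar\Lambda\,(1+\ell)^{k^*}.$$

*Conclusion.* Take $\theta=1/2$ in $F_m$ and put $h=4\sqrt{\pi_0(\bar\Lambda+\bar E)}\,(1+\ell)^{k^*/2}$. The three bounds give
$$\begin{aligned}F_m&\le2\pi_0+\int_0^{1/\alpha}\min\{1,a/s\}\,ds+\int_0^\infty\min\{1,h^2/s^2\}\,ds\\&\le2\pi_0+a\big(1+\ell+\log_+(1/a)\big)+2h .\end{aligned}$$
Since $\ell\le1+\ell^\sigma$ and $(1+\ell)^{k^*/2}\le2^{\sigma-1}(1+\ell^\sigma)$, this is at most $A+B\ell^\sigma$. ∎
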